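# A short proof of the scaling limit of Temperleyan forests on Riemann surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berestycki, Laslier and Ray proved that the Temperleyan cycle-rooted spanning forest on a Riemann surface has a universal, conformally invariant scaling limit. We give a much shorter proof of the full theorem. It uses no SLE, no prior convergence theorem for loop-erased walk, no separation lemma and no multiscale coupling. The singular conditioning at each puncture is reduced to a $2\times2$ determinant, whose asymptotics follow from the maximum principle and planarity.

## 1. The theorem

Let $M$ be a compact connected Riemann surface, possibly with boundary, with $k=-\chi(M)\ge0$. Fix a smooth conformal metric and distinct interior points $x_1,\dots,x_k$.

Let $\Gamma_\delta$ be finite weighted directed graphs embedded in $M$ without crossings. Edges to the wired boundary end on $\partial M$, where the random walk $X$ is absorbed. Write $q(e)$ for the transition probabilities and $q(t)$ for their product over a set $t$ of edges. Neither reversibility nor ellipticity is assumed. Let $u_i\neq v_i$ be vertices of the face containing $x_i$, joined in that face by an arc $e_i$ through $x_i$.

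A *cycle-rooted spanning forest* (CRSF) $T$ is a choice of one outgoing edge at each non-boundary vertex, with no contractible cycle. Let $\mathbb P(T)\propto q(T)$. The *branch* $\gamma_y$ follows the edges of $T$ from $y$. The *skeleton* is $\mathfrak s=\bigcup_i(\gamma_{u_i}\cup e_i\cup\gamma_{v_i})$. Let $\mathsf{Temp}$ be the event that $\mathfrak s\cup\partial M$ cuts $M$ into annuli; for $k=0$ it is the sure event.

Let $K$ be the number of cycles of $T$. On $\mathsf{Temp}$, the number $K^\dagger$ of dual cycles is the number of faces of $T\cup\partial M\cup\bigcup_i e_i$. Put
$$\mathbb P_{\rm Wils}=\mathbb P(\,\cdot\mid\mathsf{Temp}),\qquad d\mathbb P_{\rm Temp}\propto 2^{K^\dagger}d\mathbb P_{\rm Wils}.$$

We assume:

- **(H1)** Balls of radius $\delta$ contain a bounded number of vertices.
- **(H2)** The walk from a vertex tending to some interior point converges, up to time change, to Brownian motion stopped on $\partial M$. On a closed surface, both are stopped when their lifts leave an arbitrarily large disc.
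- **(H3)** For each compact $Q\subset M\setminus\partial M$ there is $C$ such that the following holds for small $\delta$ and $\delta\le s\le1/C$. With probability at least $1/2$, the walk from $y\in Q$ makes a circuit around $B(y,s)$ before leaving $B(y,Cs)$.
- **(H4)** $\mathbb P(\mathsf{Temp})>0$.

These are the hypotheses of [BLR], with their crossing estimate replaced by its consequence (H3), obtained by concatenating rectangles. Their invariance principle is written on the universal cover. It is used there, as here, up to absorption on $\partial M$.

Let $\Xi(T)$ be the set of simple directed paths of $T$, including constant ones. Curves carry the uniform metric modulo parametrisation, and compact sets of curves carry the Hausdorff metric. Convergence of $\Xi(T)$ implies convergence in Schramm's topology, which records only endpoints and traces.

**Theorem.** *Under both $\mathbb P_{\rm Wils}$ and $\mathbb P_{\rm Temp}$, the triple $(\Xi(T),K,K^\dagger)$ converges in law as $\delta\to0$. The limits do not depend on the graphs and are conformally invariant. For every $\theta>1$,*
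$$\sup_\delta\mathbb E_{\rm Wils}\big[\theta^K+\theta^{K^\dagger}\big]<\infty.$$

### Previous work

This is the main theorem of [BLR], and to my knowledge theirs is the only existing proof. It starts from convergence of loop-erased walk to radial and chordal SLE$_2$ [LSW, YY, Uc] and builds a continuum Wilson algorithm. It then adapts Lawler's coupling for two-sided loop-erased walk [La], with its separation lemmas, and transfers the result from a disc to the surface.

Earlier, Kassel and Kenyon [KK] treated the cycles of the unconditioned forest under stronger hypotheses. Later related work concerns the height field [Ba], the loop soup [Pa], and conditioned branches on the square lattice [BLLP].

### What is new

The contribution is the proof, which has three parts.

1. Masses of macroscopic loops converge, by a trace formula (§3).
2. These masses determine the limit of the unconditioned forest (§5). The uniqueness argument is Cai's [Cai]. We give a martingale proof of the case needed, and apply it with complex weights to obtain the cycles.
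3. Given the branches started away from the punctures, the conditioning is expressed by determinants of harmonic functions at $u_i,v_i$. Up to a scalar that cancels, one may move $u_i,v_i$ a macroscopic distance apart (§6). The conditioned law is thus a limit of bounded signed reweightings of the unconditioned law (§8).

Sign-twisted Fomin determinants appear in [BLV, AO, BLLP]. Section 4 follows Schramm [Sch]. The maximum principle arguments owe ideas to [Tu, YY]. Beyond basic topology and Brownian motion, only the classical identities stated in §2 are quoted.

## 2. Preliminaries

All estimates hold for $\delta$ small once the other parameters are fixed. A point used as a vertex means a vertex tending to that point. As a vertex set, $\partial M$ means the boundary vertices. Any other closed set means the endpoints of the edges meeting it, and open sets are defined by complementation.

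Fix disjoint coordinate discs $\{|z|<2\}$ centred at the punctures. Let $B_r$ be the union of the discs $\{|z|<r\}$, and put $U=B_1$.

A vertex set $F$ is *thick* if each of its vertices lies on a continuum of diameter at least $\rho$ such that every edge meeting the continuum has an endpoint in $F$. Here $\rho>0$ is independent of $\delta$, and constants may depend on it. Closed discs and macroscopic paths are thick, and attaching a path preserves thickness. A Hausdorff limit of thick sets has components of diameter at least $\rho$, so it defines a thick set on every $\Gamma_\delta$. A *wired set* is a nonempty thick set containing $\partial M$.

We often use *interlacing*. If a quantity converges for all allowed sequences of graphs and convergent thick sets, then its limit depends only on the limiting sets. By a diagonal argument it depends on them continuously.

We use the maximum principle in path form. If $f$ is subharmonic in a region and $f(y)>0$, some directed path from $y$ leaves the region with $f\ge f(y)$ throughout.

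**Lemma 1.**

(a) *The convergence in (H2) is uniform in the starting vertex. Edges and faces have diameter $o(1)$.*

(b) *Let $O$ be a coordinate disc or boundary half-disc, $o\in O\setminus\partial M$, and $\tau$ the exit time of $2O$. If $f\ge0$ is subharmonic in $2O$ and vanishes on $\partial M$, then $\max_Of\le CE_of(X_\tau)$. The constant is scale invariant, and absolute for discs.*

(c) *A walk started within $\eta$ of a thick set $F$ hits $F\cup\partial M$ before moving a given distance, with probability tending to $1$ as $\eta\to0$.*

Two consequences are used throughout. Bounded functions that are harmonic off a wired set and vanish on it are asymptotically equicontinuous, locally in the region where these conditions hold. And if wired sets $A_\delta$ tend to $A$, the walk stopped on $A_\delta$ converges to Brownian motion stopped on $A$.

*Proof.* Away from $\partial M$, (H3) gives (c), and the maximum principle then gives equicontinuity. Apply this to $y\mapsto E_y\phi$, where $\phi$ is a bounded continuous functional of the walk after it leaves a small disc. By (H2) and the strong Markov property, its average under the hitting distribution of a much smaller disc is close to the Brownian value. This proves the convergence in (a) for interior starting points.

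For (b), there is a path from $O$ to $(2O)^c$ on which $f\ge\max_Of$. The walk from $o$ hits it with probability at least $c$. In a disc, this is because it may make a circuit. In a half-disc, two independent walks absorbed on opposite sides may together separate $O$ from $(2O)^c$. Optional stopping gives (b).

Apply (b), in a tiny half-disc, to the probability of leaving a fixed half-disc. It shows that walks started near $\partial M$ are absorbed almost at once. This completes (c) and the convergence in (a). Finally, walks can follow a fine grid of curves, so edges and faces are small. ∎

For a vertex set $A\supset\partial M$, let $\mathbb P_A$ be the law of the CRSF wired on $A$, with total weight $Z^*(A)$. If $A$ is wired, let $\mathbb T_A$ be the law of the cycle-free spanning forest rooted on $A$, with total weight $Z(A)$. We also write $\mathbb T_A$ for expectation.

Let $m$ be the loop measure, which gives a rooted loop mass $q(\ell)/|\ell|$, and let $m_A$ be its restriction to loops avoiding $A$. Write $m_A(S)$ for the mass of loops meeting $S$, and $m_A(S,B)$ for those meeting both $S$ and $B$. Given phases $\psi$ on directed edges, multiplied along paths, let $Z^\psi(A)$ be the determinant of $I-\psi q$ restricted to $A^c$.

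The following facts hold for directed graphs.

- **Wilson's algorithm** [Wi, KK]. Successive loop-erased walks, in any order, sample $\mathbb T_A$. They sample $\mathbb P_A$ if a walk is also stopped when its loop-erasure closes a noncontractible cycle.
- **Forman's formula and the loop expansion** [For; LL, Ch. 9]. With $t$ ranging over all choices of one outgoing edge per vertex of $A^c$,
$$Z^\psi(A)=\sum_tq(t)\prod_{\text{cycles }c\subset t}(1-\psi(c))=\exp\Big(-\sum_\ell m_A(\ell)\psi(\ell)\Big).\tag{1}$$
In particular $Z^1=Z$, and a branch $\gamma$ has probability $\mathbb T_A(\gamma)=q(\gamma)e^{m_A(\gamma)}$.
- **Fomin's identity** [Fom; LL, Ch. 9]. For an edge $a$ entering $A$, let $H_a(y)=E_y[\psi(X);\,X\text{ first enters }A\text{ by }a]$. Put $[g,h]_{y,y'}=g(y)h(y')-h(y)g(y')$. For $a\ne b$,
$$Z^\psi(A)[H_a,H_b]_{y,y'}=\sum\pm(\psi q)(\gamma\cup\gamma')\,Z^\psi(A\cup\gamma\cup\gamma').\tag{2}$$
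The sum is over simple paths from $y,y'$, disjoint outside $A$, ending with $a,b$ (sign $+$) or with $b,a$ (sign $-$).

## 3. Loop masses

Cover $M$ by discs and half-discs $O_1,\dots,O_N$ with $\operatorname{diam}2O_j<\varepsilon$. Call a loop *big* if it leaves $2O_j$, where $j$ is the least index such that it meets $O_j$. Every loop of diameter at least $\varepsilon$ is big.

**Lemma 2.** *Let wired sets $A_\delta$ tend to $A$. Let $\psi=\exp(i\int\omega)$, where $\omega$ is a real closed form, smooth near $\overline{M\setminus A}$ except perhaps at the centre of $O_1$. Then $\sum_{\ell\text{ big}}m_{A_\delta}(\ell)\psi(\ell)$ converges.*

*Proof.* Adding $O_1,\dots,O_{j-1}$ to $A$, we need only treat loops meeting both $O=O_j$ and $O'=(2O)^c$. Let $R(y,y')$ be the $\psi q$-weight of walks from $y$ that avoid $A_\delta$, reach $O$, and then first hit $O'$ at $y'$. Rooting each loop at one of these returns shows that the sum is $\sum_n\frac1n\operatorname{tr}R^n$.

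Near $O'$, the function $R^n(\cdot,y')$ is, up to a smooth local phase, harmonic off $A_\delta$ and zero on it. Lemma 1(b), applied in finitely many small discs, gives
$$\sum_{y'}\ \max_{y\text{ near }O'}|R^n(y,y')|\le C\max_y\sum_{y'}|R^n(y,y')|\le Ce^{-cn}.$$
The last bound holds because the walk has a uniformly positive chance of hitting $A_\delta$ within a bounded number of round trips.

By this bound and equicontinuity, we make an arbitrarily small error by dropping the terms $R^n(y',y')$ with $y'$ near $A$, and replacing the first argument in the others by a nearby point from a fixed finite set. What remains is a finite sum of expectations for walks making $n$ round trips. These converge by Lemma 1. ∎

For a given wired set $A$, define
$$\langle S,B\rangle=\mathbf 1\{S\cap B\subset A\}\,e^{-m_A(S,B)}.$$

**Lemma 3.** *If also thick sets $S_\delta,B_\delta$ tend to $S,B$, and $S\cap B\cap A=\emptyset$, then $\langle S_\delta,B_\delta\rangle$ converges. We denote the limit by $\langle S,B\rangle$.*

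*Proof.* If $S\cap B=\emptyset$, the loops meeting both sets are big for small $\varepsilon$. Apply Lemma 2 to $A$, $A\cup S$, $A\cup B$ and $A\cup S\cup B$, and use inclusion–exclusion.

Otherwise take $y\in S\cap B$. In each small dyadic annulus about $y$, the loops going around have mass at least $c$. To see this, define $R$ using two small discs $O,O'$ in the annulus and only walks that go once around inside it. For $o\in O'$, Lemma 1(b) gives $\operatorname{tr}R\ge c\sum_{y'}R(o,y')\ge c'$. All these loops meet both sets, so the limit is $0$. ∎

For a family $\mathbf c$ of disjoint oriented noncontractible cycles avoiding $A$, put $\mu_A(\mathbf c)=q(\mathbf c)e^{m_A(\mathbf c)}$. This measure has total mass $Z^*(A)/Z(A)$. Normalised, it is the law of the cycles under $\mathbb P_A$.

**Lemma 4.** *Uniformly over wired sets, $1\le Z^*(A)/Z(A)\le C$ and $\mathbb E_A\theta^K\le e^{C\theta}$. Moreover $\mathbb P_A(K=0)\to1$ as $A\to M$.*

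*Proof.* Choose $\varepsilon$ so that balls of radius $\varepsilon$ are simply connected, and let $y\notin A$. The ratio $Z^*(A)/Z^*(A\cup y)$ is the probability that a random edge out of $y$, added to an independent CRSF wired on $A\cup y$, closes no contractible cycle.

By Wilson's algorithm this is at most the probability that the walk from $y$ hits $A$ or leaves $B(y,\varepsilon)$ before returning. That probability is $\exp(-m_A\{\ell\ni y:\ell\subset B(y,\varepsilon)\})$. On the other hand $Z(A)/Z(A\cup y)=e^{-m_A(y)}$. Adding the vertices one at a time gives
$$1/\mathbb P_A(K=0)=Z^*(A)/Z(A)\le\exp m_A\{\text{big loops}\}.$$
By Lemma 2 and compactness, the exponent is bounded and tends to $0$ as $A\to M$.

Finally $\mu_A(\mathbf c)\le\prod_{c\in\mathbf c}\mu_A(c)$, so families of $n$ cycles have mass at most $C^n/n!$. ∎

## 4. Two estimates for Wilson's algorithm

Each walk in the algorithm stops after a tight number of macroscopic moves. If $A\ne\emptyset$, this follows from Lemma 1. On a closed surface, a walk has stopped once its lift has made a small circuit around a nontrivial translate of its starting point. Indeed, that circuit meets the translate of the initial piece of the current loop-erasure. Since points are polar, a walk is therefore unlikely to approach a given point other than its starting point.

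**Lemma 5.** *Let $A$ be wired, or empty if $M$ is closed. Under $\mathbb P_A$ or $\mathbb T_A$, let $W$ be the union of the branches from finitely many given points. For each $\varepsilon>0$ there is $\eta>0$ such that, with probability at least $1-\varepsilon$:*

(i) *any two points of $W$ within $\eta$ of each other, and at least $\varepsilon$ from $A$, are joined in $W$ by a path of diameter at most $\varepsilon$;*

(ii) *the branch from any point of $W$ within $\eta$ of $A$ has diameter at most $\varepsilon$.*

*Proof.* Each walk stops soon after it first comes near $A$. Induction on the walks gives (ii).

For (i), fix a small disc $O$ with $2O$ away from $A$. Call *strands* the components of the current configuration inside $2O$ that meet $O$. A *visit* lasts from a time when the current walk is in $O$ until it leaves $2O$ or stops. The number of visits is tight, and each creates at most one strand.

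We show by induction on the visits that, in each compact subset of $O$, the distance between distinct strands is bounded below in probability. Between visits, strands only shrink or merge. During a visit, consider an old strand $L$ not containing the walker. It extends to the boundary of $2O$. If the walk comes very close to $L$ in the compact set, it hits $L$ almost at once, by Lemma 1(c). By induction, no other strand is near enough to stop it first.

So the walk keeps away from the strands it does not hit. At the end of the visit, each of those is intact or wholly erased. What remains of the other strands and of the new trace forms one component. This completes the induction, and finitely many discs give (i). ∎

Properties (i) and (ii) bound the number of disjoint subarcs of any given diameter, so the branches are tight as curves. In a subsequential limit, the cycles are disjoint Jordan curves avoiding $A$, and each branch is a simple arc until it reaches $A$ or a cycle.

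**Lemma 6.** *Let $Q\subset M$ be compact and $\varepsilon>0$. Draw the branches from a sufficiently fine finite net of the $\varepsilon$-neighbourhood of $Q$.*

(a) *Under $\mathbb P$, with probability at least $1-\varepsilon$, every branch from $Q$ meets these branches or $\partial M$ before moving distance $\varepsilon$.*

(b) *Given $r,\kappa>0$ there is $\varepsilon'>0$ such that, uniformly over thick $A\supset\partial M$, Wilson's algorithm for $\mathbb P_A$ draws all branches from $B_r^c$ without entering $B_{\varepsilon'}$, with probability at least $1-\kappa$.*

*Proof.* First let $Q$ avoid $\partial M$, and allow any thick $A$. Let $Q_{j_0}$ be the given net, of mesh $2^{-j_0}$. For $j_0<j\le J$, where $2^{-J}\asymp\delta$, let $Q_j$ be a maximal $2^{-j}$-separated set of vertices within $10\cdot2^{-j/2}$ of $Q$. Let $Q_{J+1}$ contain all vertices of $Q$. By (H1), $|Q_j|\le C4^j$ for $j>j_0$.

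Once the branches from $Q_j$ are drawn, (H3) shows that a walk from $Q_{j+1}$ has probability at least $1/2$ of stopping each time it moves $C2^{-j}$. It thus moves $2^{-j/2}$ with probability at most $\exp(-c2^{j/2})$. For $j_0$ large, a union bound shows that all these walks, and the resulting extensions of the branches, are short.

For (b), take $Q$ to be a thin neighbourhood of $\partial B_r$. The finitely many initial walks avoid $B_{\varepsilon'}$ by polarity, the next ones are short, and the remaining walks from $B_r^c$ cannot cross $Q$.

For (a) near $\partial M$, take net points spaced $\varepsilon/4$ apart along the boundary, at a small distance $\beta$ from it. With high probability their branches are short and end on $\partial M$. They cut the collar of width $\beta/2$ into small cells. A branch leaving a cell meets one of them or enters the interior region already treated. ∎

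## 5. The unconditioned forest

Let wired sets $A_\delta$ tend to $A$. Write $h_S(y)$ for the probability of reaching $A$ before $S\setminus A$, for the walk or for Brownian motion. In the continuum, define the *hull* $\hat S=\{y\notin A:h_S(y)=0\}$.

**Lemma 7** (after Cai). *Let $\nu_\delta$ be complex measures on thick sets, of bounded total variation. Suppose that:*

- *under each subsequential limit of $|\nu_\delta|$, the set $S\cap A$ is almost everywhere finite and misses any given point;*
- *$\int\langle S,B_\delta\rangle\,d\nu_\delta(S)$ converges whenever thick sets $B_\delta$ tend to a set $B$ with $B\cap A$ finite.*

*Then all subsequential limits of $\nu_\delta$ have the same image under $S\mapsto\hat S$.*

*Proof.* Fix $y_1,\dots,y_n\notin A$, with repetitions allowed. Starting from $B=\emptyset$, run independent walks from these points in turn, each until it hits $A$. Whenever the current walk is outside $A\cup B$, let it run until it hits $A\cup B$, and add the loop-erasure $\gamma$ of that piece to $B$. Count this as one move. From a vertex of $B\setminus A$, a move is a single step.

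If $\gamma$ avoids $S\setminus A$, formula (1) gives
$$\mathbb T_{A\cup B}(\gamma)\,\langle S,B\cup\gamma\rangle=\langle S,B\rangle\,\mathbb T_{A\cup B\cup S}(\gamma).\tag{3}$$
Also, $h_S$ is harmonic on $B\setminus A$ unless $\langle S,B\rangle=0$. Hence $\langle S,B\rangle h_S(X)$ is a bounded martingale during each walk, and the final set $\mathsf B$ satisfies
$$E\langle S,\mathsf B\rangle=\prod_jh_S(y_j).\tag{4}$$

Each component of $\mathsf B$ joins some $y_j$ to $A$, so $\mathsf B$ is thick. Take a subsequential limit of its law. The limiting set meets $A$ only at Brownian exit points. By Lemma 3, (4) persists for every limiting $S$ with $S\cap A$ finite.

If $\nu,\nu'$ are subsequential limits, Lemma 3 and the hypotheses give $\int\langle S,\mathsf B\rangle d\nu=\int\langle S,\mathsf B\rangle d\nu'$ almost surely. By (4) and Fubini, the bounded variables $h_S(y)$ have the same mixed moments under $\nu$ and $\nu'$. Their values on a countable dense set determine the continuous function $h_S$, and hence $\hat S$. ∎

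**Proposition 8.** *Under $\mathbb P$, the cycles and the branches from finitely many interior points converge jointly in law, as oriented curves.*

*Proof.* **One loop-erased walk.** By (3), $\mathbb T_A[\langle\gamma_y,B\rangle]=h_B(y)$, which converges when $B\cap A$ is finite. By Lemma 5, any limit of $\gamma_y$ is a simple arc meeting $A$ only at a Brownian exit point. Such an arc separates no point from $A$, so it is determined by its hull. Lemma 7 gives convergence for every convergent sequence of wired sets.

**Cycles.** By Lemma 4, finitely many branches contain all the cycles with high probability. So $\mu_A$ is tight, and its limits are carried by families of disjoint Jordan curves avoiding $A$.

First let $A=N^c$, where $N$ is a smooth noncontractible annulus. Choose $\psi$ equal to $\pm i$ on the two orientations of its core curve. Put $\nu(\mathbf c)=\mu_A(\mathbf c)\prod_{c\in\mathbf c}(1-\psi(c))$. These weights are uniformly integrable by Lemma 4. By (1),
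$$\int\langle\mathbf c,B\rangle\,d\nu=\frac{Z^\psi(A\cup B)}{Z(A\cup B)}=\exp\sum_\ell m_{A\cup B}(\ell)(1-\psi(\ell)),$$
which converges by Lemma 2.

The hull is a Jordan curve exactly when there is one cycle. Thus Lemma 7 determines the limit of $(1-i)\mu^++(1+i)\mu^-$, where $\mu^\pm$ are the one-cycle parts of $\mu_{N^c}$ with each orientation. Real and imaginary parts determine the limits of both.

Now take any wired $A$, and annuli $N_j$ with disjoint closures avoiding $A$. Put $N=\bigcup N_j$. For families consisting of one cycle $c_j$ in each $N_j$,
$$\mu_A(\mathbf c)=e^{m_A(\mathbf c,N^c)}\prod_j\mu_{N_j^c}(c_j).$$
The first factor converges as in Lemma 3. These open sets of families cover all possible limits, so $\mu_A$ converges.

**Branches.** Given the cycles and the earlier branches, the next branch is a loop-erased walk to a convergent wired set. This proves the proposition under $\mathbb P_A$ for wired $A$, and so when $\partial M\ne\emptyset$.

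If $M$ is closed, wire a tiny disc. With probability close to $1$, this does not affect a given finite set of branches, which we may take to contain all cycles with high probability. Let the disc shrink. ∎

## 6. One puncture

In this section we work in one coordinate disc, with puncture $0$ and vertices $u,v$. On $\mathsf{Temp}$ the branches from $u,v$ are disjoint until they leave $U$, since otherwise the skeleton would have a disc face. So (H4) provides two disjoint directed paths from $u,v$ to $U^c$.

Let $\zeta=\sqrt z$ be the coordinate on the double cover. The next lemma, used twice, replaces the separation lemmas.

**Lemma 9.** *Let $\mathcal A$ be a round annulus in the coordinate $z$ or $\zeta$. Let $\Omega$ be a Jordan domain of the sphere bounded by two disjoint arcs $\pi,\pi'$ of the graph and two further arcs, one in each complementary component of $\overline{\mathcal A}$. Suppose that, within $\mathcal A$:*

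- *$f^+$ is subharmonic, and $f$ is subharmonic on $\Omega\cup\pi$;*
- *$f\ge0$ on $\pi$, and $f\le-1$ on $\pi'$.*

*Then $\max_{\overline{\mathcal A}}f\ge c$, where $c>0$ depends only on the ratio of the radii.*

*Proof.* Start the walk on the middle circle. Put $Y_n=f(X_n)$ if it has visited $\pi$ and has stayed in $\overline\Omega$ since its last visit. Otherwise put $Y_n=f^+(X_n)$. Stop when the walk leaves $\mathcal A$ or completes a passage through $\overline\Omega$ from $\pi$ to $\pi'$. Then $Y$ is a submartingale with $Y_0\ge0$.

With probability at least $c$, the walk traces closed loops of winding numbers $2$ and $-2$ before leaving $\mathcal A$. For a closed loop, the number of passages from $\pi$ to $\pi'$, minus the number of reverse passages, equals its winding number up to a fixed sign. So one of the two loops has two passages from $\pi$ to $\pi'$, and at least one does not straddle its base point. Optional stopping gives $0\le\max f^+-c$. ∎

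**Lemma 10.** *There are numbers $w=w_\delta\neq0$ with the following property. If $g_\delta,h_\delta$ are uniformly bounded odd harmonic functions on the double cover of $B_\varepsilon$, converging to $g,h$ away from $0$, then*
$$[g_\delta,h_\delta]_{u,v}/w\longrightarrow\det(\nabla_\zeta g(0),\nabla_\zeta h(0)).$$

Here functions are evaluated on the branch of $\sqrt z$ cut along the negative imaginary axis. The limits are harmonic at $0$ because the singularity is removable.

*Proof.* We first show that
$$g_\delta(u)=g_\delta(v)=0\quad\text{implies}\quad\nabla g(0)=0.\tag{5}$$
Otherwise, after rotating and rescaling, $|g_\delta-\operatorname{Re}\zeta|\le\kappa$ near the annulus $\mathcal A'=\{1/4<|\zeta|<1\}$, with $\kappa$ as small as we like.

The lifts $u,v,\bar u,\bar v$ lie in this cyclic order around the central face, and have four disjoint directed paths to the outer circle. Follow each path while $g_\delta=0$. If the next value is nonzero, harmonicity gives out-neighbours of both signs. From these, the maximum principle gives paths of strict constant sign to the outer circle. Choose the positive sign for $u,\bar u$ and the negative sign for $v,\bar v$.

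The two nonnegative paths are disjoint from the two nonpositive ones. By planarity all four are disjoint until the outer circle. So $\mathcal A'$ has four disjoint crossings on which $g_\delta$ is alternately $\ge0$ and $\le0$.

By Lemma 1(a) there is also a crossing $\pi'$ close to the negative real axis, on which $g_\delta\le-1/5$. It avoids the nonnegative crossings, so they separate it from one nonpositive crossing $\alpha$. Thus $\alpha$ and $\pi'$ cut $\mathcal A'$ into two sectors, each containing a nonnegative crossing.

The connected set $\mathcal A'\cap\{\operatorname{Re}\zeta>2\kappa\}$ lies in one sector. In the other sector $\Sigma$ we have $g_\delta\le3\kappa$. Let $\pi$ be the nonnegative crossing in $\Sigma$, and $\Omega\subset\Sigma$ the region between $\pi$ and $\pi'$. Apply Lemma 9 in a slightly smaller annulus to $f=5g_\delta\mathbf 1_{\Sigma\cup\pi'}$. It gives $15\kappa\ge c$, a contradiction. This proves (5).

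Now let $g^0+ih^0$ be the odd harmonic extension of the values of $\zeta$ outside $U$. It converges to $\zeta$. Put $w=[g^0,h^0]_{u,v}$, which is nonzero by (5).

There are unique $s,t$ such that $g_\delta-sg^0-th^0$ vanishes at $u$ and $v$. Apply (5) to subsequential limits of this function divided by $1+|s|+|t|$. It follows that $(s,t)\to\nabla g(0)$. The same holds for $h_\delta$, and bilinearity finishes the proof. ∎

Compactness and Taylor's formula now give, for all odd harmonic $g,h$ on $B_\varepsilon$ and small $\xi>0$,
$$\big|[g,h]_{u,v}/w\big|\le C_\varepsilon\|g\|_\infty\|h\|_\infty,\qquad \big|[g,h]_{u,v}/w-\xi^{-1}[g,h]_{\xi,-\xi}\big|\le C_\varepsilon\xi\|g\|_\infty\|h\|_\infty.\tag{6}$$

### The determinant as a probability

Let $\psi=-1$ on edges along which the chosen branch of $\sqrt z$ changes, and $\psi=1$ elsewhere. Then the functions $H_a$ of (2) are odd harmonic functions on the double cover.

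Call $F\supset U^c$ *admissible* if each of its vertices is joined to $U^c$ within $F$. Put
$$\Lambda(F)=\frac{Z^\psi(F)}{Z(F)},\qquad\lambda(F)=\frac{\Lambda(F)}{\Lambda(U^c)},\qquad p=w\Lambda(U^c).$$
By (1), $-\frac12\log\lambda(F)$ is the mass of loops in $U$ that meet $F$ and have odd winding number. Hence $\lambda\le1$. For convergent thick sets avoiding $B_\varepsilon$, Lemma 2 shows that $\lambda(F)$ has a positive limit.

Let $F$ be admissible and avoid $B_\varepsilon$, and let $a\ne b$ be edges entering $F$. Prolong them by disjoint curves to a circle surrounding $F^c$, avoiding the graph on $F^c$ and the arc $e$. This is possible from their midpoints, which lie in the unbounded face by admissibility.

Let $E^{y,y'}_{ab}$ be the event that $\gamma_y,\gamma_{y'}$ enter $F$ by $a,b$, in either order. On this event, continue $\sqrt z$ from $y,y'$ along the prolonged branches to values $\zeta,\zeta'$ on the circle. Put $\sigma(y,y')=\operatorname{sgn}\operatorname{Im}(\bar\zeta\zeta')$. Dividing (2) by $Z(F)$ gives
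$$\pm\Lambda(F)[H_a,H_b]_{y,y'}=\mathbb T_F\big[\sigma(y,y')\Lambda(F\cup\gamma_y\cup\gamma_{y'});E^{y,y'}_{ab}\big],\tag{7}$$
where the sign on the left does not depend on $y,y'$.

For $(y,y')=(u,v)$, the two halves of $e$ turn the branches into disjoint arcs from $0$ to the circle. No loop avoiding $F$ and the branches can wind around $0$, so the factor $\Lambda$ on the right is $1$. Also, on the logarithmic cover the second arc lies between two consecutive lifts of the first, so $\sigma(u,v)$ is deterministic. We name $u,v$ so that it is $+1$.

Let $\operatorname{hm}(a)$ be the probability that the walk from $u$ first enters $F$ by $a$. Lemma 1(b) gives $|H_a|\le C\operatorname{hm}(a)$ on $B_{\varepsilon/3}$. Combining (6) and (7) proves the following.

**Lemma 11.** *For admissible $F$ avoiding $B_\varepsilon$,*
$$\mathbb T_F(E^{u,v}_{ab})=\Lambda(F)\big|[H_a,H_b]_{u,v}\big|\le C_\varepsilon|p|\operatorname{hm}(a)\operatorname{hm}(b),\tag{8}$$
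$$\Big|\mathbb T_F(E^{u,v}_{ab})-\frac p\xi\,\mathbb T_F\big[\sigma(\xi,-\xi)\lambda(F\cup\gamma_\xi\cup\gamma_{-\xi});E^{\xi,-\xi}_{ab}\big]\Big|\le C_\varepsilon\xi|p|\operatorname{hm}(a)\operatorname{hm}(b).\tag{9}$$

### A bound for two arms

Fix $s<1/2$. An *arm* $\alpha$ is a simple path from $u$ or $v$, stopped at its first vertex $\alpha^+$ outside $B_s$. As a vertex set, $\alpha$ excludes $\alpha^+$. Let $h_\alpha(y)$ be the probability of leaving $U$ without hitting $\alpha$.

**Lemma 12.** *There is $\varepsilon>0$, depending only on $s$, such that the walk from $\alpha^+$, conditioned to leave $U$ without hitting $\alpha$, avoids $B_\varepsilon$ with probability at least $1/2$.*

*Proof.* Let $P$ range over the components of $\{|z|<s/2\}\setminus\alpha$. Put $h=h_\alpha$ and $\bar h_P=\max_Ph$. Let $g_P$ be the probability of hitting $P$ before $\alpha\cup U^c$. We claim that, for an absolute constant $L$,
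$$g_P(\alpha^+)\,\bar h_P\le L\,h(\alpha^+).\tag{10}$$

Otherwise $f=g_P-Lh/\bar h_P$ is positive at $\alpha^+$. The maximum principle gives a path $\pi$ from $\alpha^+$ to $P$ with $f>0$. It also gives a path $\pi'$ from $P$ to $U^c$ with $h\ge\bar h_P$, and hence $f\le1-L$. These paths are disjoint and avoid $\alpha$.

Join them by an arc in $P$, and by an arc from $\alpha^+$ through the exterior of $B_s$. Taking subarcs gives a Jordan curve avoiding $\alpha$. Let $\Omega$ be its side not containing $\alpha$. On the annulus $\{0.6s<|z|<0.9s\}$, the function $f$ is harmonic off $\alpha$ and zero on $\alpha$. Since $f\le1$, Lemma 9 applied to $f/(L-1)$ gives $1/(L-1)\ge c$. This proves (10) for large $L$.

Let $\varphi$ be the probability of leaving $B_{s/4}$ before hitting $\alpha$. Each $\varphi\mathbf 1_P$ is subharmonic in $B_{2\varepsilon}$. By Lemma 1(b) and (c), for small $\varepsilon$,
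$$\sum_P\max_{B_\varepsilon}\varphi\mathbf 1_P\le C\max_{B_{3\varepsilon}}\varphi\le\frac1{2L}.$$
By the strong Markov property, the probability of visiting $B_\varepsilon$ and then leaving $U$, avoiding $\alpha$ throughout, is at most
$$\sum_Pg_P(\alpha^+)\big(\max_{B_\varepsilon}\varphi\mathbf 1_P\big)\bar h_P\le h(\alpha^+)/2.\qquad∎$$

**Lemma 13.** *Summing over pairs $\alpha=\alpha_u\cup\alpha_v$ of disjoint arms,*
$$\sum_\alpha q(\alpha)e^{m_{U^c}(\alpha)}h_\alpha(\alpha_u^+)h_\alpha(\alpha_v^+)\le C_s|p|.$$

*Proof.* Under $\mathbb T_{U^c}$, the branch $\gamma_u$ begins with $\alpha_u$ with probability $q(\alpha_u)e^{m_{U^c}(\alpha_u)}h_{\alpha_u}(\alpha_u^+)$. Its continuation is the loop-erasure of the conditioned walk of Lemma 12. Both facts follow from (1).

The same formula in $U\setminus\alpha_u$ lets us sum over $\alpha_v$. Since $h_\alpha\le h_{\alpha_u}$, our sum is at most $\mathbb T_{U^c}[h_{\alpha_u}(v)]$.

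Let $\alpha'$ be $\gamma_u$ up to its last visit to $B_\varepsilon$. By Lemma 12, given $\alpha_u$ we have $\alpha'\subset\alpha_u$ with probability at least $1/2$. So the sum is at most $2\,\mathbb T_{U^c}[h_{\alpha'}(v)]$.

Condition on the remainder $\beta$ of $\gamma_u$ and on the edge $a$ leading into it. The set $F=U^c\cup\beta$ is admissible and avoids $B_\varepsilon$. The path $\alpha'$ is the branch under $\mathbb T_F$ conditioned to end with $a$. By (8), the conditional expectation of $h_{\alpha'}(v)$ is at most
$$\sum_{b\ne a}\mathbb T_F(E^{u,v}_{ab})/\operatorname{hm}(a)\le C_\varepsilon|p|.\qquad∎$$

## 7. The Temperleyan event

From now on $p=\prod_ip_i$ is the product over the punctures, and $W_r$ is the union of all branches from $B_r^c$.

Let $\mathbf y=(y_i,y_i')_i$ be pairs of vertices in the coordinate discs. Form an abstract graph $G(\mathbf y)$ from $T\cup\partial M$ by adding edges $y_iy_i'$, mapped arbitrarily into those discs. Let $\Phi(\mathbf y)$ be the indicator that every component of $G(\mathbf y)$ maps $\pi_1$-injectively to $M$. Put
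$$K^\dagger(\mathbf y)=\dim H_2(M)+\dim\ker\big(H_1(G(\mathbf y))\to H_1(M)\big).$$
Both quantities are unchanged when a marked vertex slides along its branch within its disc. They are also locally constant functions of the cycles and marked branches, at the limits described in §4, since uniformly close maps are homotopic.

**Lemma 14.** *For $\mathbf u=(u_i,v_i)_i$, we have $\Phi(\mathbf u)=\mathbf 1_{\mathsf{Temp}}$. On this event $K^\dagger=K^\dagger(\mathbf u)\le K+C$.*

*Proof.* Trees and additional noncontractible cycles do not affect injectivity, so for the first claim assume $k\ge1$ and consider $\mathfrak s\cup\partial M$. It has Euler characteristic $-k=\chi(M)$, so the Euler characteristics of its faces sum to zero. Hence all faces are annuli exactly when none is a disc.

A disc face gives a nontrivial element of a kernel on $\pi_1$. If all faces are annuli, $M$ is glued from them and from neighbourhoods of the components along $\pi_1$-injective circles, so each component injects.

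The formula for the number of faces is the exact homology sequence of $(M,G(\mathbf u))$. Finally, $\dim H_1(G(\mathbf u))\le K+C$. ∎

**Lemma 15.** *There is $r_0\in(0,1/4)$ such that, for all $r\le r_0$ and $\kappa>0$, there is $\varepsilon>0$ with*
$$\mathbb P(\mathsf{Temp},\ W_r\cap B_\varepsilon\ne\emptyset)\le\kappa|p|.$$

*Proof.* **A partition function bound.** By Lemma 6(b), choose $r_0$ so that $W_1$ is drawn without entering $B_{r_0}$ with probability at least $1/2$. For any $\alpha\subset B_{r_0}$, sum over the values $W$ of $W_1$ that avoid $\alpha$:
$$\tfrac12Z^*(\partial M\cup\alpha)\le\sum_Wq(W)Z(W\cup\alpha)\le e^{m_{U^c}(\alpha)}Z^*(\partial M).\tag{11}$$

**A reduction.** On $\mathsf{Temp}$, let $\alpha(s)$ be the union of the $2k$ disjoint arms up to their first exits from $B_s$. Let $\mathcal R(r,\varepsilon)$ be the event that $\mathsf{Temp}$ holds and $W_r$ contains an edge that enters $B_\varepsilon$ and is not in $\alpha(r)$.

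For $\varepsilon<\varepsilon'<r$, the event in the lemma lies in $\mathcal R(r,\varepsilon')\cup\mathcal R(\varepsilon',\varepsilon)$. Indeed, take a piece of branch crossing $B_r\setminus B_\varepsilon$ inwards. Either its first edge entering $B_{\varepsilon'}$ is not in $\alpha(r)$, or it follows an arm that returns to $B_\varepsilon$ after leaving $B_{\varepsilon'}$. So it suffices to bound $\mathbb P(\mathcal R(r,\varepsilon))$.

**A scale without merging.** Regard $e_i$ as an incoming edge at $u_i$ and $v_i$. The skeleton has at most $2k$ vertices with more than one incoming edge. Hence for some $s=2^{-j}r$ with $1\le j\le2k+1$, the set $\alpha(2s)\setminus\alpha(s)$ contains none. Fix $s$ and a value $\alpha$ of $\alpha(s)$.

The corresponding probability is $q(\alpha)Z^*(\partial M\cup\alpha)/Z^*(\partial M)$ times a probability under $\mathbb P_{\partial M\cup\alpha}$. Sample the latter starting from the $2k$ tips of $\alpha$. Since there is no merging, each of these independent walks must leave $B_{2s}$ before hitting $\alpha$. For a tip $y$ this has probability at most $C_sh_\alpha(y)$, because from there the walk can leave $U$ without entering $B_s$.

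For $\mathcal R(r,\varepsilon)$ to occur, $B_\varepsilon$ must then be entered either by one of these walks after it has left $B_{2s}$, or by a later walk used to draw $W_r$. These pieces are unconditioned. By polarity and Lemma 6(b), the conditional probability tends to $0$ with $\varepsilon$, uniformly in $\alpha$.

Now sum over $\alpha$ using (11). The sum factorises over the punctures, and Lemma 13 bounds it by $C_s|p|$. ∎

**Lemma 16.** $c|p|\le\mathbb P(\mathsf{Temp})\le C|p|$.

*Proof.* Given $W_r$, the forests in the separate discs are independent, with laws $\mathbb T_{W_r}$. The upper bound follows from (8) and Lemma 15.

For the lower bound, fix one Temperleyan skeleton $\mathfrak s_0$. After a homeomorphism, it meets each coordinate disc exactly in the real diameter. It consists of the segments $[-\frac12,\frac12]$ and $2k$ arcs from their endpoints. Each arc ends on $\partial M$, on an earlier arc, or on itself.

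Run Wilson's algorithm from the points $\pm\frac12$. With probability bounded below, each walk follows its arc closely and is then absorbed or makes a small circuit around the arc's end. The resulting branches are as close as we like to those of $\mathfrak s_0$, and have $\Phi=1$.

In each disc, let $F$ be $U^c$ together with these two slits. If the branches from $u,v$ hit different slits in every disc, then $\mathsf{Temp}$ holds. Let $g,h$ be the sums of $H_a$ over the edges entering the two slits. By (8), the probability in one disc is at least $\Lambda(F)|[g,h]_{u,v}|$.

For straight slits, the limit of $g$ is even in $\operatorname{Im}\zeta$, odd in $\operatorname{Re}\zeta$, and positive for $\operatorname{Re}\zeta>0$. So $\nabla g(0)$ is nonzero and horizontal. The limit of $h$ is its rotation through a right angle. By Lemma 10 and the lower bound on $\lambda(F)$, the probability is at least $c|p_i|$ for all slits close enough to straight ones. ∎

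## 8. Proof of the theorem

**Moments.** Condition on the skeleton, or on one branch if $k=0$. This reveals at most $2k+1$ cycles, and the rest is a CRSF on the complement of a wired set. Lemmas 4 and 14 give the moment bounds for small $\delta$. For the other $\delta$, (H1) bounds the number of vertices.

**Convergence.** Let $\phi(\Xi,K,K^\dagger)$ be bounded and Lipschitz. Fix $r\le r_0$ and $\kappa>0$. By Lemma 15 choose $\varepsilon$ so that
$$\mathbb P(\mathsf{Temp},\ W_{r/2}\cap B_{2\varepsilon}\ne\emptyset)\le\kappa|p|.$$

Let $W'$ be the union of the branches from a finite net of $M\setminus\overline{B_{r/2}}$, to be chosen last. Put $W=W'\cup W_r\subset W_{r/2}$. Let $\vartheta(W)\in[0,1]$ be a Lipschitz cutoff, equal to $1$ if $W$ avoids $B_{2\varepsilon}$ and to $0$ if $W$ meets $B_\varepsilon$. Define
$$\Psi(\mathbf y)=\vartheta(W)\,\Phi(\mathbf y)\,\phi\big(\Xi(W),K,K^\dagger(\mathbf y)\big).$$
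Every branch has met $W$ by the time it leaves $B_r$, so $\Xi(T)$ is within $O(r)$ of $\Xi(W)$. By Lemmas 14 and 16,
$$p^{-1}\mathbb E[\phi;\mathsf{Temp}]=p^{-1}\mathbb E\Psi(\mathbf u)+O(r+\kappa).$$

Given $W$, the quantity $\Psi(\mathbf y)$ depends only on the unordered pairs of edges by which the marked branches enter $W$. It vanishes unless, in each disc, these edges are distinct and their continuations in $W$ are disjoint up to the circle $|z|=R$. Here $R\in(1/2,1)$ is arbitrary.

Use these continuations to define $\sigma$, apply (9) in each disc, and sum over the edges. With $\boldsymbol\xi$ denoting the pairs $(\xi,-\xi)$, we obtain
$$p^{-1}\mathbb E\Psi(\mathbf u)=\xi^{-k}\,\mathbb E\Big[\Psi(\boldsymbol\xi)\prod_{i=1}^k\sigma_i(\xi,-\xi)\,\lambda_i(W\cup\gamma_\xi\cup\gamma_{-\xi})\Big]+O(C_\varepsilon\xi).\tag{12}$$
Choose $\xi$ so that the error is at most $\kappa$. This choice does not depend on the net.

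The integrand in (12) is bounded, and the expectation is unconditioned. By Lemma 6(a) and the continuity of $\lambda$, a fine enough net lets us replace $W$ by $W'$, and by $W'\cup U^c$ inside $\lambda$, at a total cost of at most $\kappa$.

The integrand now depends only on the cycles and finitely many branches, which converge by Proposition 8. Their limits avoid the punctures. The factors $\Phi$ and $K^\dagger$ are locally constant, and $\lambda$ converges. The set $\Xi(W')$ converges because it consists of subpaths of these branches and cycles.

For all but countably many $R$, the limiting branches almost surely cross the circle when they first hit it. When $\Phi=1$, Lemma 5 shows that the two hitting points in each disc are distinct. So the signs converge too.

Thus $p^{-1}\mathbb E[\phi;\mathsf{Temp}]$ is within $O(r+\kappa)$ of a convergent sequence. Since $r$ and $\kappa$ are arbitrary, it converges. For $\phi=1$ its limit is nonzero by Lemma 16. Taking the ratio cancels $p$, and $\mathbb E_{\rm Wils}\phi$ converges.

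For tightness, (8) and Lemma 16 give $\mathbb P_{\rm Wils}(E)\le C\kappa+C_\varepsilon\mathbb P(E)$ for every event $E$ determined by $W$. Hence, under $\mathbb P_{\rm Wils}$ too, $\Xi(T)$ is with high probability close to $\Xi(W')$, and $\Xi(W')$ lies with high probability in a fixed compact set. This proves convergence in law under $\mathbb P_{\rm Wils}$.

The moment bound makes $2^{K^\dagger}$ uniformly integrable, which gives convergence under $\mathbb P_{\rm Temp}$.

**Universality and conformal invariance.** Two allowed sequences of graphs can be interlaced, so their limits agree. A conformal isomorphism of marked surfaces extends smoothly to the boundary and preserves (H1)–(H4). It therefore carries one limit to the other. ∎
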